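\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\kk}{\Bbbk}
\newcommand{\cA}{\mathcal A}\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}\newcommand{\cH}{\mathcal H}
\newcommand{\cM}{\mathcal M}\newcommand{\cO}{\mathcal O}
\newcommand{\cR}{\mathcal R}\newcommand{\cT}{\mathcal T}
\newcommand{\fg}{\mathfrak g}\newcommand{\Gm}{\mathbb G_m}
\newcommand{\id}{\mathrm{id}}\newcommand{\ev}{\mathrm{ev}}\newcommand{\co}{\mathrm{co}}
\DeclareMathOperator{\Hom}{Hom}\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\End}{End}\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Coh}{Coh}\DeclareMathOperator{\Rep}{Rep}
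\newcommand{\CupD}{\mathrm{Cup}}

\title[Ext algebras of exotic sheaves in types $C$ and $D$]{Ext algebras of exotic sheaves on two-block Springer fibres of types $C$ and $D$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the Ext algebra of the irreducible exotic sheaves on every two-block Springer fibre of $\mathfrak{so}_{2n}$ and $\mathfrak{sp}_{2n-2}$, $n\ge4$, in every characteristic other than $2$. It is an arc algebra built from crossingless matchings with two kinds of marks, and its product is given by explicit surgeries. We show that it is Koszul and has no higher products, so the exotic heart is the category of nilpotent modules over its quadratic dual. In type $A$, Anno and Nandakumar computed the Ext spaces and conjectured the product. We prove the counterparts of both statements for the remaining classical types.
\end{abstract}

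\maketitle

\section{Introduction}

Let $\fg$ be a simple Lie algebra with Coxeter number $h$, and let $\cB_e$ be the Springer fibre over a nilpotent element $e$. In characteristic $0$ or $p>h$, Bezrukavnikov and Mirkovi\'c \cite{BM} constructed the exotic $t$-structure on coherent sheaves supported on $\cB_e$. In positive characteristic its heart describes representations of $\fg$ with $p$-character $e$, by \cite{BMR}. In characteristic zero they show that the heart is governed by a Koszul algebra, but their proof does not exhibit this algebra.

More is known when $\fg$ has type $A$ and $e$ has two Jordan blocks. Extending \cite{An}, Anno and Nandakumar \cite{AN} label the irreducible objects by annular crossingless matchings, compute the Ext spaces between them, and conjecture a formula for the product. Applications to modular representations are given in \cite{DNY}. Webster \cite{We} approaches these categories through Coulomb branches.

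Two-block nilpotents also occur in types $C$ and $D$. Their Springer fibres and Springer representations have been described by marked cup diagrams in \cite{ES,Wi,SW}, and their slices were related to quiver varieties in \cite{HL}. In this paper we compute the Ext algebra in these types, including its product, and deduce a presentation of the whole category.

\subsection{Two-block Springer fibres}
Let $\kk$ be an algebraically closed field with $\operatorname{char}\kk\ne2$. Fix $n\ge4$ and $1\le d\le n/2$, and put $r=n-2d$. Let $e\in\mathfrak{so}_{2n}$ have Jordan type $(2n-2d-1,2d+1)$ if $r\ge1$, and $(n,n)$ if $r=0$. Alternatively, let $e\in\mathfrak{sp}_{2n-2}$ have the type obtained by subtracting $1$ from both parts. Apart from a few subregular elements in small rank, these are all the non-regular two-block nilpotents of orthogonal and symplectic Lie algebras.

Let $U\subset T^*\cB$ be the preimage of a transverse slice at $e$, and let $\cD=D^b(\Coh_{\cB_e}U)$. The affine braid group acts on $\cD$. Let $\mathbb B^+$ be the monoid generated by its Coxeter generators. The exotic $t$-structure is given by
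\begin{equation}\label{exotic}
\begin{aligned}
\cD^{\le0}&=\{M\mid R\Gamma(bM)\in D^{\le0}\text{ for all }b\in\mathbb B^+\},\\
\cD^{\ge0}&=\{M\mid R\Gamma(b^{-1}M)\in D^{\ge0}\text{ for all }b\in\mathbb B^+\}.
\end{aligned}
\end{equation}

\subsection{Marked tangles}\label{intro-tangles}
A \emph{cup diagram} is a crossingless matching in a rectangle with $n$ endpoints on the top edge, consisting of $d$ cups and of $r$ rays running to the bottom edge. A cup may carry a mark $\bullet$ on its left leg and a mark $\circ$ on its right leg. It must be possible to join each $\bullet$ to the left wall and each $\circ$ to the right wall by disjoint \emph{tethers} that do not otherwise meet the diagram. If $r=0$, the total number of marks must be even. Let $\CupD(n,d)$ be the set of cup diagrams.

For $a,b\in\CupD(n,d)$, form $\bar ab$ by placing the mirror image of $a$ on top of $b$. Such a diagram is \emph{good} if each arc is a \emph{line} from bottom to top and each circle has an even number of marks. A circle with an even number of marks is \emph{trivial} or \emph{essential} according as its number of $\bullet$ is even or odd.

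Let $\Lambda=\kk[x]/(x^2)$, with $1$ and $x$ in degrees $-1$ and $1$. Let $\Lambda_0$ have basis $v_+,v_-$ in degree $0$, and the symplectic form with $\langle v_+,v_-\rangle=1$. For a good diagram $D$, let $\cF(D)$ be the tensor product of one $\Lambda$ for each trivial circle and one $\Lambda_0$ for each essential circle. For other diagrams put $\cF(D)=0$. Define
\[
A=A_{n,d}=\bigoplus_{a,b\in\CupD(n,d)}\cF(\bar ab)[-d].
\]

The marks cut a diagram into segments. A segment of a trivial circle is \emph{outer} if it can be reached from the top or bottom edge without crossing that circle or its tethers. For a point $p$ of a trivial circle, the operator $x_p$ is multiplication by $x$ if $p$ is on an outer segment, and it changes sign when $p$ passes a mark. At other points $x_p=0$.

To multiply, stack $\bar ab$ on $\bar bc$. In the middle, replace each cup and its mirror image by two vertical strands, and erase the pairs of equal marks thus made adjacent. Do this in any order in which no tether is crossed. The map attached to a surgery commutes with the operators $x_p$ and is determined as follows. Here $p,q$ lie on the two new strands at the site of the surgery, and $y$ denotes $1$ on a line or trivial circle, or any vector on an essential circle.
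\begin{enumerate}
\item[(S1)] A trivial circle merges with a component: $1\otimes y\mapsto y$.
\item[(S2)] A trivial circle splits off a component: $y\mapsto(x_p+x_q)(1\otimes y)$.
\item[(S3)] Two essential circles merge: $y\otimes y'\mapsto\langle y,y'\rangle\, x_p\cdot1$.
\item[(S4)] A trivial circle splits into two essential ones: $1\mapsto v_+\otimes v_--v_-\otimes v_+$.
\end{enumerate}
In (S3) and (S4) the upper circle is written first. A surgery from or to a diagram that is not good gives zero.

\subsection{The exotic $t$-structure and its Ext algebra}
\begin{theorem}\label{main}
Let $\operatorname{char}\kk\neq2$, and let $e$ be as above, of either type.
\begin{enumerate}
\item The formulas \eqref{exotic} define a bounded $t$-structure. The irreducible objects $L_a$ of its heart are indexed by $a\in\CupD(n,d)$.
\item There are graded isomorphisms $\Ext^\bullet(L_a,L_b)\cong\cF(\bar ab)[-d]$ under which the Yoneda product is the surgery product. Thus the Ext algebra of $\bigoplus_aL_a$ is $A_{n,d}$.
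\item The derived endomorphism algebra of $\bigoplus_aL_a$ is formal, and $A_{n,d}$ is Koszul. The heart is equivalent to the category of finite-dimensional nilpotent modules over the quadratic dual $A_{n,d}^!$, and $\cD$ is its bounded derived category.
\end{enumerate}
\end{theorem}

The structure constants are integers independent of the characteristic. For $d=1$, the algebra $A$ is the zigzag algebra of the affine diagram of type $D_n$. For $p\le h$ the existence of the $t$-structure is part of the assertion.

\subsection{Contents and methods}
Section \ref{s-geo} sets up the geometry and reduces type $C$ to type $D$. Section \ref{s-tangles} constructs $A$ and an action of the affine Hecke category on it. Section \ref{s-functors} constructs such an action on $\cD$ and proves a uniqueness theorem that identifies the two actions. This determines all the products, with their signs, at once. Section \ref{s-exotic} completes the proof.

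Several ingredients come from earlier work. The cup and cap functors follow \cite{CK,AN}. Tangles with two kinds of marks describe the affine Temperley--Lieb algebra of type $D$ \cite{BFS}. Arc algebras with one kind of mark appear in \cite{ES,ETW}. The rules for essential circles resemble those of annular Khovanov homology \cite{GLW}, and our sums over colourings are in the spirit of \cite{RW}. The Temperley--Lieb quotient of the Hecke category is due to Elias \cite{El}, and its action by cobordisms in type $A$ to Vaz \cite{Va}. The uniqueness theorem is modelled on that for cell $2$-representations \cite{MM}.

\section{Two-block Springer fibres}\label{s-geo}

\subsection{Transverse slices}
Until \S\ref{typeC}, $\fg=\mathfrak{so}_{2n}$. If $r\le1$, write $\kk^{2n}=\kk^2\otimes\kk^n$ with $e$ acting on the second factor. Let $Z=SO_2$ (for $r=1$) or $Z=SL_2$ (for $r=0$) act on the first factor. If $r\ge2$, let $Z=1$. Put $\bar Z=Z/(Z\cap\{\pm1\})$.

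Choose a cocharacter associated with $e$, and a graded $Z$-stable complement $\mathfrak v$ to $[\fg,e]$. For $r=0$ it exists because $\fg$ is a sum of trivial and adjoint $SL_2$-modules. Put $S=e+\mathfrak v$. The action map $SO_{2n}\times S\to\fg$ is smooth, and the usual twisted dilation is a $\Gm$-action that commutes with $Z$ and contracts $S$ to $e$ (see \cite{Ja}). So $U=S\times_\fg T^*\cB$ is smooth of dimension $2d$, with trivial canonical bundle.

Points of $\cB$ are isotropic flags $V_1\subset\dots\subset V_{n-1}$. The simple roots are $\alpha_i=\epsilon_i-\epsilon_{i+1}$ for $i<n$ and $\alpha_n=\epsilon_{n-1}+\epsilon_n$. If $r=0$, we number them so that lines of type $n-1$ move $V_{n-1}$ inside a Lagrangian in the family of $\ker e^d$. Write $s\sim t$ for adjacent nodes. For a set $J$ of nodes put
\[
U_J=S\times_\fg T^*\mathcal P_J,\qquad X_J=U_J\times_{\mathcal P_J}\cB\subset U .
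\]
These are smooth, and the divisors $X_s$ meet transversally, by smooth base change. If $J$ consists of commuting nodes, then $X_J=\bigcap_{s\in J}X_s$ is a $(\mathbb P^1)^{|J|}$-bundle over $U_J$, which is empty or of dimension $2d-2|J|$. Invertible functions on $U_J$ are locally constant, because of the contraction. Put
\[
I=\{1,3,\dots,2d-1\}.
\]

\begin{lemma}\label{geo}
\begin{enumerate}
\item $U_J$ is empty if $J$ contains two adjacent nodes, or $\{n-1,n\}$, or more than $d$ nodes.
\item If $s\sim t$, then $X_s\cap X_t\to U_s$ is an isomorphism. Each $U_s$ is connected and non-empty.
\item $U_I$ is a point, and $X_I=\prod_{j=1}^d\mathbb P(\ker e^j/\ker e^{j-1})$.
\end{enumerate}
\end{lemma}
\begin{proof}
A nilpotent element of $S$ has at most two Jordan blocks, so it cannot vanish on a subquotient of dimension $3$. This gives the first two cases of (1). The third follows from the dimension formula.

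The equation of $X_t$ has degree $1$ on each fibre of $X_s\to U_s$, and by (1) it vanishes identically on none. This gives the isomorphism in (2), so all the $U_s$ are isomorphic. The variety $U_1$ contracts onto its fibre over $e$. There $V_2=\ker e$, so this fibre is a Springer fibre for $V_2^\perp/V_2$, which is connected.

Finally $U_I$ is smooth of dimension $0$, so it lies over $e$. The conditions $eV_{2j}\subset V_{2j-2}$ force $V_{2j}=\ker e^j$. If $r\geq1$, then $e$ is regular on $V_{2d}^\perp/V_{2d}$, which determines the rest of the flag.
\end{proof}

\subsection{The affine braid group}
By \cite[\S\S1, 4, 5]{BR}, the extended affine braid group acts on $D^b\Coh(U)$ by integral kernels, in every characteristic and equivariantly for $Z\times\Gm$. The element $\theta_\lambda$ tensors with $\cO(\lambda)$, where dominant weights give nef bundles. The kernel of $T_s$ is the structure sheaf of the union of the diagonal and $X_s\times_{U_s}X_s$. We have
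\begin{equation}\label{bern}
\theta_\lambda=T_s\theta_{s\lambda}T_s\quad\text{if }\langle\lambda,\alpha_s^\vee\rangle=1 .
\end{equation}

Let $\Omega$ be the group of elements of length zero. We normalize the Coxeter structure so that, for minuscule dominant $\varpi$, we have $\theta_\varpi=T_w\omega$ with $w$ in the finite Weyl group and $\omega\in\Omega$. The opposite convention is conjugate to this one by $T_{w_0}$, and changes \eqref{exotic} only by that autoequivalence. In particular
\begin{equation}\label{tau}
\theta_{\epsilon_1}=T_1\cdots T_{n-2}T_{n-1}T_nT_{n-2}\cdots T_1\,\tau,\qquad T_0=\tau T_1\tau^{-1}.
\end{equation}
The involution $\tau\in\Omega$ exchanges $0$ with $1$ and $n-1$ with $n$. The group $\Omega$ permutes the four end nodes transitively and preserves the pair of \emph{forks} $\{0,1\}$, $\{n-1,n\}$. So any set of nodes that omits an end node can be moved by $\Omega$ into the finite diagram.

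\subsection{Type $C$}\label{typeC}
We mark the objects attached to $\mathfrak{sp}_{2n-2}$ by a superscript $C$. Isomorphisms between the varieties of the two types are known \cite{HL,Wi}. We need compatibility with the braid group.

\begin{lemma}\label{CD}
There is an equivalence $\cD^C\simeq\cD$, commuting with $R\Gamma$, under which $T_i^C=T_i$ for $0\le i\le n-2$ and $T^C_{n-1}=T_{n-1}T_n$. The lines of the last type for $C$ are the lines of types $n-1$ and $n$ for $D$.
\end{lemma}
\begin{proof}
Following \cite{KP}, let $\mathcal Z$ be the variety of surjections $g\colon\kk^{2n}\to\kk^{2n-2}$, from the orthogonal to the symplectic space, with $gg^*$ nilpotent. The maps $g\mapsto g^*g$ and $g\mapsto gg^*$ to the two nilpotent cones are smooth. Indeed, the first is a principal $Sp_{2n-2}$-bundle over the open set of two-block nilpotents, and the second has surjective differential on the set of all surjections. The Jordan type of $gg^*$ is that of $g^*g$ with $1$ subtracted from both parts.

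If $W_\bullet$ is an isotropic flag stable under $gg^*$, then $g^*W_\bullet$ is an isotropic flag stable under $g^*g$. This defines a closed embedding between the pullbacks to $\mathcal Z$ of the two Springer resolutions. Both pullbacks are smooth and birational to $\mathcal Z$, so it is an isomorphism. It identifies the bundles $\cO(\epsilon_i)$ for $i<n$, and the fibres of the map that forgets the $i$th subspace. So it identifies $X_i^C$ with $X_i$ for $i\le n-2$, and $X^C_{n-1}$ with $X_{n-1}\sqcup X_n$, together with their rulings.

Each of the two maps from $\mathcal Z$ is invariant under the other group. Hence the locus where $g^*g\in S$ and $gg^*\in S^C$ is smooth over the nilpotent parts of both slices. These have the same dimension $2d$. A general complete intersection through a point over $(e,e^C)$ is therefore \'etale over both at that point. Categories of sheaves supported on the fibre are unchanged by this base change. The formulas for the finite generators follow from their kernels, and that for $T_0$ follows from \eqref{tau} and its analogue in type $C$.
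\end{proof}

\section{Tangles}\label{s-tangles}

\subsection{Marked tangles and colourings}
A \emph{marked tangle} is a composite of cups, caps, and identity tangles carrying a $\bullet$ on the leftmost strand or a $\circ$ on the rightmost strand. Tethers are horizontal, and $ab$ means $a$ on top of $b$. A tangle is \emph{even} if it has an even number of marks and, when $r\ge2$, an even number of $\bullet$. A cup diagram is made even by marking its outermost rays. A \emph{closed diagram} is an even $(r,r)$-tangle.

A \emph{move} is a saddle, the birth or death of a small circle, the creation or cancellation of two consecutive equal marks with adjacent tethers, or an isotopy. A \emph{colouring} of a closed diagram gives each segment a sign $c$, which changes at every mark and is $+$ at the endpoints.

Let $w$ be a variable of degree $1$, and put $w_+=w$, $w_-=\sqrt{-1}\,w$. Moves act on the $\kk[w^{\pm1}]$-span of the colourings, by sending a colouring to the sum of the compatible ones with the following weights. A saddle on strands of colour $c$ has weight $w_c$, the birth or death of a circle of colour $c$ has weight $w_c^{-1}$, and other moves have weight $1$. Let $x_p$ multiply a colouring by $w_c^2/2$, where $c$ is the colour at $p$.

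A trivial circle has at most two outer segments, and they have the same colour. Write $[c]$ for its colouring with outer colour $c$, and put
\[
1=\textstyle\sum_cw_c^{-1}[c],\qquad x=\frac12\sum_cw_c[c].
\]
For an essential circle, let $[c]$ have colour $c$ on the segment facing the top edge. Put $v_c=\zeta[c]$, where $\zeta^2=\sqrt{-1}$. For an arc take its colouring, if it has one. Tensor products of these vectors span a $\kk[w]$-lattice.

\begin{lemma}\label{lattice}
Moves preserve the lattices. Modulo $w$, a saddle joining two different arcs is zero, and saddles between good diagrams act by \textup{(S1)--(S4)}.
\end{lemma}
\begin{proof}
A birth gives $1$, and a death sends $1\mapsto0$ and $x\mapsto1$. Isotopies and cancellations of marks preserve outer and top colours. A circle with an odd number of marks has no colouring. A saddle involving only arcs and essential circles is divisible by $w$. Two kinds of saddle remain.

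Suppose a trivial circle $C_2$ and a component $C_1$ merge into $C$, or the reverse. We claim that, after possibly exchanging the names when both are trivial, the saddle meets $C_2$ in an outer segment, and $C$ has the same outer or top colour as $C_1$.

If $C_1$ is an arc, it reaches the top or bottom edge, and the claim is clear. Otherwise choose a point $p\in C_1\cup C_2$ that can be reached from the top edge without crossing these circles, their tethers or the saddle. If both circles are trivial, name them so that $p\in C_1$. When $p\in C_1$, the circle $C_1$ can be reached without crossing $C_2$ or its tethers, and $p$ determines the distinguished colours of both $C_1$ and $C$. This proves the claim in that case. When $C_1$ is essential and $p\in C_2$, the circle $C_1$ is tethered to both walls and $C_2$ lies above it. So the saddle joins an outer segment of $C_2$ to the top segment of $C_1$, and all the colours in question agree.

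For a merge, the weight $w_c$ of the saddle now cancels the factor $w_c^{-1}$ of $C_2$, which gives (S1). For a split, write the weight as $w_c^2\cdot w_c^{-1}$. The operator $x_p+x_q$ equals $w_c^2$ if the two colours agree and $0$ otherwise, which gives (S2).

Finally suppose two essential circles merge into a trivial one of outer colour $c$, or the reverse. One lies above the other. Their top colours are $c$ and $-c$, and the saddle has colour $-c$. The split and the merge are
\[
1\mapsto\sum_c\frac{w_{-c}}{w_c}[c]\otimes[-c]=v_+\otimes v_--v_-\otimes v_+,\qquad
v_c\otimes v_{-c}\mapsto-\tfrac12w^2\cdot1-cx .
\]
Since $x_p=-x$ at the saddle, these give (S4) and (S3).
\end{proof}

\subsection{The arc category}
For good $D$, the lattice modulo $w$ is $\cF(D)$. A move that changes the pairing of the endpoints vanishes modulo $w$. So every identity between moves that holds on colourings holds for $\cF$. Each line of a good closed diagram has an even number of marks, so $\cF(D_1D_2)=\cF(D_1)\otimes\cF(D_2)$.

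For even $(r,n)$-tangles put $\Hom(a,b)=\cF(\bar ab)[-d]$. Compose by stacking and then contracting $b\bar b$ to the identity tangle from the middle outwards. On colourings, the contraction requires $b$ and $\bar b$ to be coloured alike, and multiplies by $w_c$ for each minimum of $b$ and by $w_c^{-1}$ for each maximum. This factor depends neither on the order of the moves nor on isotopies of $b$. The reverse sequence of moves has the inverse factor and supplies the identity morphism.

We obtain a graded category in which $(n,n)$-tangles act as functors by stacking and moves act as natural transformations. Let $\cA$ be its envelope under shifts, sums and summands. By Lemma \ref{lattice}, the cup diagrams have endomorphism algebra $A_{n,d}$, which is therefore associative. The choice of marks on their rays does not affect their isomorphism class.

The group $Z$ acts on $\cF$, commuting with all moves. If $r=0$, it acts on each $\Lambda_0$ by the standard representation. If $r=1$, it acts with weight $j$ when the marks on the line, read upwards, multiply to $(\bullet\circ)^j$ in the infinite dihedral group. There are no essential circles when $r=1$, and \emph{in that case $\Lambda_0$ will denote the character of weight one}.

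\subsection{The Hecke category}
Let $\cT$ be the diagrammatic Hecke category \cite{EW} of affine type $D_n$, with objects $B_s$ for $0\le s\le n$. We use the polynomial ring $R=\kk[\beta_0,\dots,\beta_n]$ on the simple roots, and write $(a_{st})$ for the Cartan matrix. By the presentation in \cite[\S5]{EW}, an action of $\cT$ in which the six-valent vertices vanish is given by the following data.
\begin{enumerate}
\item[(H1)] Each $B_s$ is a graded Frobenius algebra whose comultiplication followed by multiplication is zero. The unit followed by the counit is $\beta_s$.
\item[(H2)] The sum $\beta_sB_s+B_s\beta_s$ is twice the counit followed by the unit. For $t\neq s$, the element $\beta_t-\frac12a_{st}\beta_s$ commutes with $B_s$.
\item[(H3)] For $s\sim t$, the map $B_s\to B_sB_tB_s$ given by the comultiplication and the unit is invertible. This says that the Jones--Wenzl morphism vanishes.
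\item[(H4)] For commuting $s,t$ there are mutually inverse crossings $B_sB_t\rightleftarrows B_tB_s$. They commute with the Frobenius structures and satisfy the braid relation for three commuting nodes.
\end{enumerate}
All other relations have a six-valent vertex in every term.

Call $s$ a \emph{descent} of an object $M$ if $B_sM\cong\Lambda\otimes M$. By (H1) and (H2), inserting $f\in R$ between comultiplication and multiplication gives the Demazure operator $\partial_sf$. Hence
\begin{equation}\label{demazure}
\text{if $s$ is a descent of $M$, the annihilator of $M$ in $R$ is stable under $\partial_s$.}
\end{equation}

Write $B_J=\prod_{s\in J}B_s$ for a commuting set $J$. When $r\le1$, let $K$ be the set of even numbers in $[1,n-1]$, and put $I'=\tau I$ and $K'=\tau K$.

\begin{definition}
Let $\cM$ be a graded, idempotent complete additive category with an action of $\cT$, generated by an object $L$. Suppose that $Z$ acts compatibly on morphisms and fixes those coming from $\cT$. We call $(\cM,L)$ \emph{admissible} if the following hold, $Z$-equivariantly.
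\begin{enumerate}
\item[(A1)] The six-valent vertices, $B_0B_1$, $B_{n-1}B_n$, and all $B_J$ with $|J|>d$ act by zero.
\item[(A2)] $\End^0(L)=\kk$, each $s\in I$ is a descent of $L$, and $B_I\cong L\otimes\Hom(L,-)[d]$ as functors.
\item[(A3)] If $r\le1$, there is an object $L'$ satisfying (A2) for $I'$, with
\[
B_{I'}B_KL\cong\Lambda_0\otimes L',\qquad B_IB_{K'}L'\cong\Lambda_0\otimes L .
\]
\end{enumerate}
\end{definition}

\subsection{The action on cup diagrams}
For $1\le i<n$ let $u_i$ be the cap and cup on the strands $i,i+1$. Put $u_0=\bullet\,u_1\bullet$ and $u_n=\circ\,u_{n-1}\circ$. Let $a_I$ be the unmarked diagram with cups $(1,2),\dots,(2d-1,2d)$. For $r\le1$, let $a_{I'}$ be obtained from it by adding $\bullet$ to the first strand and $\circ$ to the last.

Let $a$ be a cup diagram. If the cap of $u_s$ closes up a trivial circle, then $u_sa\cong\Lambda\otimes a$ and $s$ is a descent. Otherwise
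\begin{equation}\label{nondescent}
u_sa\ \text{ is isomorphic to }\ 0,\ \ b,\ \text{ or }\ b\oplus b\quad\text{for a cup diagram }b .
\end{equation}
The last case occurs when an essential circle appears. If $t$ is a descent of $a$ and $s\sim t$, then $u_sa$ is a cup diagram with descent $s$, and $u_tu_sa\cong a$. We call this a \emph{star move}.

\begin{proposition}\label{Aadm}
The assignment $B_s\mapsto u_s$ makes $(\cA,a_I)$ admissible. For any cup diagrams $a$ and $b$, the object $b$ is a summand of a shift of $u_{s_1}\cdots u_{s_k}a$ for some word.
\end{proposition}
\begin{proof}
Take saddles for the unit and counit, and birth and death for comultiplication and multiplication, creating or cancelling marks as needed. Multiply the unit and the multiplication by signs $\sigma_s$ that are opposite on adjacent nodes. Take isotopies for the crossings, and zero on the forks.

The Frobenius identities and (H4) hold because the weights on the two sides agree. A birth followed by a death gives $\sum_cw_c^{-2}=0$. With $x_i$ acting on the $i$th strand, we find
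\[
\beta_i=\sigma_i(x_i+x_{i+1}),\qquad\beta_0=\sigma_0(x_2-x_1),\qquad\beta_n=\sigma_n(x_{n-1}-x_n).
\]
The counit followed by the unit on $u_i$ is $\sigma_i(x_{\rm cup}+x_{\rm cap})$. This gives (H2) for $u_i$, and conjugating by a mark gives it for $u_0$ and $u_n$. The map in (H3) is an isotopy up to sign and cancellation of marks.

The tangles in (A1) have a circle with one mark, or fewer than $r$ through-strands. Axiom (A2) follows from $u_I=a_I\bar a_I$ and the multiplicativity of $\cF$, and similarly for $L'=a_{I'}$. Each of $\bar a_{I'}u_Ka_I$ and $\bar a_Iu_{K'}a_{I'}$ is one essential circle if $r=0$, and one line of weight $1$ if $r=1$. This gives (A3).

It remains to prove the last assertion, which also shows that $a_I$ generates. Star moves slide an unmarked cup on adjacent endpoints past a neighbouring endpoint. So we may unnest the unmarked cups and place them anywhere. If the leftmost marked cup carries only $\bullet$, place them at the far right. The star move from $0$ to $2$ then unmarks the cup $(1,2)$ and toggles $\bullet$ on the next strand. That strand is a ray or a marked cup, by the parity condition when $r=0$. So the number of marked cups drops. The same holds if the rightmost marked cup carries only $\circ$.

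We end either with an unmarked diagram, or with $r=0$ and a single marked cup carrying both marks. For $r=0$ the parity of the number of $\bullet$ is preserved. So every diagram is joined by star moves to $a_I$, or to $a_{I'}$ with $r=0$. Now use (A3).
\end{proof}

\section{Functors associated to marked tangles}\label{s-functors}

In this section $\fg=\mathfrak{so}_{2n}$. Functors mean integral kernels with support proper over both factors, and morphisms mean morphisms of kernels.

\subsection{Cups, caps and crossings}
For a commuting set $J$ of finite nodes, let $G_J\colon D^b\Coh(U_J)\to D^b\Coh(U)$ be pullback to $X_J$, followed by tensoring with $\cO(-\rho)$ and pushforward. Let $F_s$ be the right adjoint of $G_s$, and put $\Theta_s=G_sF_s[1]$.

The normal bundle of $X_s$ and the relative canonical bundle of $X_s\to U_s$ are both $\cO(-\alpha_s)$. Hence the left adjoint of $G_s$ is $F_s[2]$, and there is a triangle
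\begin{equation}\label{cotwist}
\id\to F_sG_s\to\id[-2].
\end{equation}
The adjunction maps also give triangles (\cite[Lemma 6.1.1]{Ri}, \cite[\S1.6]{BR})
\begin{equation}\label{twist}
\Theta_s\to T_s\to\id,\qquad\id\to T_s^{-1}\to\Theta_s .
\end{equation}
For finite $s$ we have $R\Gamma\circ\Theta_s=0$, and so $R\Gamma\circ T_s=R\Gamma$.

Put $G_0=\tau G_1$ and $\Theta_0=\tau\Theta_1\tau^{-1}$. The map $T_s\to\id$ generates $\Hom(T_s,\id)\cong\cO(U)$, so it is unique up to a scalar. Therefore $\omega\Theta_s\omega^{-1}\cong\Theta_{\omega s}$ for all $\omega\in\Omega$.

\begin{lemma}\label{TL}
\begin{enumerate}
\item $\Theta_sG_s\cong\Lambda\otimes G_s$ and $T_s^{\pm1}G_s\cong G_s[\pm1]$.
\item For a commuting set $J$ of finite nodes, $\Theta_J:=\prod_{s\in J}\Theta_s\cong G_JG_J^R[|J|]$. Its kernel is a line bundle on $X_J\times_{U_J}X_J$.
\item For finite $s\sim t$, the functor $E=F_sG_t[1]$ is an equivalence, and
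\[
T_t^{-1}T_s^{-1}G_t\cong\Theta_sG_t\cong T_tT_sG_t .
\]
\end{enumerate}
\end{lemma}
\begin{proof}
The triangle \eqref{cotwist} splits after applying $G_s$, which gives (1). Part (2) is base change for the transverse divisors $X_s$. By Lemma \ref{geo}(2), the kernel of $E$ is a line bundle on the graph of an isomorphism. Its adjoint $F_tG_s[1]$ is then its inverse, so $\Theta_t\Theta_sG_t\cong G_t$.

The rest is the pitchfork argument of \cite{AN}. Both $T_s^{-1}G_t$ and $T_tG_sE$ are the cone of the counit $G_sE[-1]\to G_t$, and $G_sE=\Theta_sG_t$. This gives the first isomorphism. Exchanging $s$ and $t$ and composing with $E$ gives the second.
\end{proof}

By the Krull--Schmidt property, the isomorphisms in (1) and (3) also hold with $G_s$, respectively $G_t$, replaced by any object of $\cD$ having that descent.

\subsection{Checking the relations}
\begin{proposition}\label{hecke}
The assignment $B_s\mapsto\Theta_s$ extends to an action of $\cT$ satisfying \textup{(A1)}.
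\end{proposition}
\begin{proof}
We work with $\Theta_s^0=G_sF_s$ and regrade at the end. All generating morphisms then have even degree, so no Koszul signs occur. The two adjunctions give maps
\[
\ev_s\colon\Theta^0_s\to\id,\quad\co_s\colon\id\to\Theta_s^0[2],\quad\iota\colon\id\to F_sG_s,\quad\sigma\colon F_sG_s\to\id[-2],
\]
and a Frobenius structure on $\Theta_s^0$. Put $\beta_s=\ev_s\circ\co_s\in HH^2(U)$. For $f\in HH^\bullet(U)$ put $\partial_sf=\sigma\circ F_sfG_s\circ\iota\in HH^{\bullet-2}(U_s)$. Then $\partial_s1=0$ for degree reasons, which gives (H1).

\emph{A uniqueness property.} If $M=G_sN$, then adjunction and \eqref{cotwist} give
\[
\Ext^j(M,\Theta_s^0X)\cong\Ext^j(M,X)\oplus\Ext^{j-2}(M,X),
\]
and $\ev_s$ induces an isomorphism on the first summand. Take $M=\Theta_J^0$, which has no negative self-extensions by Lemma \ref{TL}(2). By induction, for each word $X$ in the letters of $J$,
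\begin{equation}\label{unique}
\text{the counits induce an isomorphism }\Hom(\Theta_J^0,X)\cong\Hom(\Theta_J^0,\id).
\end{equation}
For $J=\{s\}$ this shows that $\ev_s$ generates a free module of rank one over $\cO(U_s)$, and that it determines the comultiplication. The dual statements hold for $\co_s$. As $U_s$ is connected, the Frobenius structure is intrinsic up to scalars. Each relation involves at most three nodes, so after conjugating by $\Omega$ we may assume that they are finite. The same conjugation, with Lemmas \ref{geo}(1) and \ref{TL}(2), gives the vanishing in (A1).

\emph{Adjacent nodes.} If $s\sim t$, then $\partial_s\beta_t$ is the composite of a unit and a counit of adjunctions for the equivalence $E$. It is therefore invertible, hence constant, and $\partial_t\beta_s$ is its inverse. The affine diagram is a tree, so we can rescale the $\co_s$ to make all these constants $-1$. The map in (H3) is induced by the same invertible unit. If $t\ne s$ is not adjacent to $s$, the function $\partial_s\beta_t$ vanishes off the image of $X_s\cap X_t$, so it is zero.

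\emph{Relation} (H2). Choose $t\sim s$ and put $f=-\beta_t$, so that $\partial_sf=1$. Then $\iota$ and $f\iota$ split \eqref{cotwist}. Inverting their pairing with $\sigma$ and $\sigma f$ gives
\[
\id_{F_sG_s}=f\iota\sigma+\iota\sigma f-\iota\,(\partial_sf^2)\,\sigma .
\]
By adjunction, $\End^\bullet(G_s)$ is free over $HH^\bullet(U_s)$ with basis $1,f$. Closing up one strand of the identity gives $\beta_s=2f-\partial_sf^2$ in $\End^2(G_s)$, and so $\partial_s\beta_s=2$. Rotating the identity then gives $2\,\co_s\circ\ev_s=\beta_s\Theta^0_s+\Theta^0_s\beta_s$. Finally, a class $g\in HH^2(U)$ with $\partial_sg=0$ acts on $G_s$ as an element of $HH^2(U_s)$, so it commutes with $\Theta_s^0$. Apply this to $g=\beta_t-\frac12a_{st}\beta_s$, for any $t\neq s$.

\emph{Commuting nodes.} Let $c\colon\Theta_s^0\Theta_t^0\to\Theta_t^0\Theta_s^0$ be the unique map compatible with the counits. By \eqref{unique}, these maps are mutually inverse, commute with each counit and comultiplication, and satisfy the braid relation. The mate $c'$ of $c$ commutes with the units and multiplications. So it suffices to prove that $c'=c$.

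Write $c'=c\kappa$, with $\kappa$ an invertible function on $U_{\{s,t\}}$. Composing with both units and both counits gives
\[
(\ev_s\,\ev_t)\circ\kappa\circ(\co_s\,\co_t)=\beta_s\beta_t .
\]
Let $\Theta_C$ be the summand of $\Theta_s\Theta_t$ belonging to a connected component $C$ of $U_{\{s,t\}}$. The other summands kill it, by their supports. So $(\kappa|_C-1)\beta_s\beta_t$ acts by zero on $\Theta_C$. But $\beta_s\beta_t$ does not act by zero, by \eqref{demazure} and $\partial_s\partial_t(\beta_s\beta_t)=4$. Hence $\kappa=1$.
\end{proof}

\subsection{The generating object}
Let $L=\cO_{X_I}(-\rho)$ and $L'=\tau L$. Let $\cE$ be the category of summands of sums of shifts of the objects $\Theta_{s_1}\cdots\Theta_{s_k}L$, with morphisms $\Ext^\bullet$.

\begin{proposition}\label{Eadm}
The pair $(\cE,L)$ is admissible.
\end{proposition}
\begin{proof}
The morphisms constructed above are $Z$-invariant. Axiom (A2) holds by Lemmas \ref{geo}(3) and \ref{TL}, and conjugating by $\tau$ gives it for $L'$. For (A3) it suffices to prove $\Theta_I\Theta_{K'}L'\cong\Lambda_0\otimes L$, since $\tau$ then gives the other isomorphism. By \eqref{bern} and \eqref{tau},
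\[
\theta_{\epsilon_n}=T_nT_{n-2}\cdots T_1\;\tau\;T_1^{-1}\cdots T_{n-2}^{-1}T_{n-1}^{-1}.
\]
We apply this to $L$, two factors at a time, using Lemma \ref{TL}(3).

Let $r=1$. The inverse factors give $\Theta_KL$. Then $\tau$ gives $\Theta_{K'}L'$, and the remaining factors give $\theta_{\epsilon_n}L\cong\Theta_I\Theta_{K'}L'$. On $X_I$ the bundle $\cO(\epsilon_n)$ is constant, given by an isotropic line in $(\ker e^d)^\perp/\ker e^d$. The group $Z$ acts on it by a generating character, which we take to be $\Lambda_0$.

Let $r=0$, so $K'=K$. The first factor is the shift $[-1]$, and we obtain
\[
\theta_{\epsilon_n}L\cong T_n\Theta_{I\setminus\{n-1\}}\Theta_KL'[-1].
\]
Since $\Theta_nL=0$, we have $T_n^{-1}L=L$. By adjunction,
\[
\Ext^\bullet(L,\theta_{\epsilon_n}L)\cong\Lambda^{\otimes(d-1)}\otimes\Ext^\bullet(L,\Theta_KL')[-1].
\]
We compute the left side by the local-to-global spectral sequence. The normal bundle of $X_I$ is the sum of the bundles $\cO(-2)$ on its factors. The bundle $\cO(\epsilon_n)$ has degree $-1$ on the last factor and $0$ on the others. The last factor contributes $H^1(\mathbb P^1,\cO(-3))=\Lambda_0$ in degree $2$, and each other factor contributes $\Lambda[-1]$. All degrees are even, so the sequence degenerates. Thus $\Ext^\bullet(L,\Theta_KL')\cong\Lambda_0[-d]$, and (A2) gives the result.
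\end{proof}

\subsection{Uniqueness}
Let $\bar\cT$ be the quotient of $\cT$ by the relations (A1). Put $C_0=B_I$. For $r\le1$ and $k\geq1$ put
\[
C_k=(B_IB_{K'}B_{I'}B_K)^kB_I .
\]
For $r=1$, let $C_{-k}$ be the reversed word. The next lemma uses the standard combinatorics of fully commutative elements \cite{St}.

\begin{lemma}\label{heap}
For every word $B$, the object $B_IBB_I$ of $\bar\cT$ is a sum of shifts of objects $C_k$.
\end{lemma}
\begin{proof}
Commute letters, and shorten the word by $B_sB_s\cong\Lambda\otimes B_s$ and $B_sB_tB_s\cong B_s$, as long as possible. Each letter of $I$ can still be commuted to the beginning and to the end. Assume that the result is non-zero. Give the nodes $0,1$ position $1$, the nodes $n-1,n$ position $n-1$, and any other node $i$ position $i$.

We claim that the letters in positions $i$ and $i+1$ alternate. Otherwise, by symmetry, two successive letters in some position $i\le n-2$ enclose no letter in position $i+1$. Take $i$ minimal. Then they enclose at most one letter in position $i-1$. If they enclose none, they can be brought together, and they are equal or form a fork. If they enclose one, we can form $B_sB_tB_s$. Both cases are excluded. For the same reason, successive letters in position $1$, or in position $n-1$, are different nodes.

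We can therefore give the letters integer levels, increasing by one along each alternating sequence. The word can be sorted by level, and each level is a commuting set. The letters of $I$ come first and last in their sequences. So, for some $m$, positions $1,3,\dots,2d-1$ are occupied exactly at levels $0,2,\dots,2m$, and the even positions up to $2d$ at the levels between. Position $1$ begins and ends with the node $1$, so $m$ is even.

If $m=0$, any further letter would give a factor $B_J$ with $|J|=d+1$. If $m\ge2$ and $r\ge2$, then position $2d+1$ is occupied at level $2$, which again gives such a factor. In the remaining cases the word is $C_{\pm m/2}$.
\end{proof}

Let $(\cM,L)$ be admissible. By (A2), $\dim\End(L)=2^d$. By \eqref{demazure}, the square-free monomials in the $\beta_s$, $s\in I$, are linearly independent in $\End(L)$. So $R\to\End(L)$ is surjective.

For a word $B=B'B_I$, let $\Phi(B)[d]$ be the cokernel of the maps $B(\beta_s|_L)$ into $BL$. By (A2) this cokernel splits, and $\Phi(B'B_I)\cong B'L$. Thus $\Phi$ is a $\cT$-linear functor on such words, and it kills right multiplication by the $\beta_s$. By (A3), and by adjunction when $k<0$,
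\[
\Phi(C_k)\cong\Lambda_0^{\otimes2k}\otimes L .
\]

\begin{lemma}\label{reduce}
\begin{enumerate}
\item $\Phi\colon\End(B_I)\to\End(L)$ is surjective, and its kernel is independent of $\cM$.
\item Compatibly with $\Phi$, each $\Hom(B,B')$ is a direct summand of a sum of shifts of spaces $\Hom(B_I,C_k)$.
\item Let $r=0$ and $Y=B_{I'}B_KB_I$. Compatibly with $\Phi$, there is a graded isomorphism $\End(Y)\cong\Hom(B_I,C_1)$.
\item Under composition and the action of $\cT$, the morphisms between the objects $\Phi(B)$ are generated by the image of $\Phi$ together with the following: nothing if $r\geq2$; an isomorphism $L\to\Phi(C_1)$ and its inverse if $r=1$; the algebra $\End^0(\Phi(Y))=\End(\Lambda_0)$ if $r=0$.
\end{enumerate}
\end{lemma}
\begin{proof}
By the double leaves theorem \cite[\S6]{EW} and (H2), $\End(B_I)$ is spanned by left and right multiplications by $R$. A polynomial of positive degree that is invariant under the reflections in $I$ slides to the right, so it acts by zero on $L$. The quotient of $R$ by these invariants has dimension $2^d$. This proves (1).

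By adjunction we may take $B=B_I$ in (2). The space $\Hom(B_I,B')$ is a summand of a shift of $\Hom(B_IB_I,B')=\Hom(B_I,B_IB')$, and Lemma \ref{heap} applies. In (3), adjunction identifies both sides with $\Lambda^{\otimes d}\otimes\Hom(B_I,B_KB_{I'}B_KB_I)$.

For (4), by (2) it suffices to generate the spaces $\Hom(L,\Phi(C_k))$. These are $\End(L)\otimes\Hom^0(L,\Phi(C_{\pm1}))^{\otimes|k|}$. Now use (3) if $r=0$, and adjunction if $r=1$.
\end{proof}

\begin{theorem}\label{compare}
There is a graded $\cT$-linear equivalence $\cA\simeq\cE$ taking $a_I$ to $L$.
\end{theorem}
\begin{proof}
In Steps 1 and 2 we assume that $r\geq1$ or $\operatorname{char}\kk=0$, so that $\Rep\bar Z$ is semisimple. For admissible $\cM$, let $\cM^Z$ consist of the summands of sums of shifts of the objects $W\otimes BL$ with $W\in\Rep\bar Z$, and of the invariant morphisms between them. Each irreducible $W$ occurs in some $\Lambda_0^{\otimes2k}$. So the image of $\Phi$ generates $\cM^Z$ under sums, shifts and summands.

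\emph{Step 1: the functor $\Phi$ to $\cM^Z$ is full, with kernel independent of $\cM$.} By Lemma \ref{reduce}(2) it suffices to treat $\Hom(B_I,C_k)$. Fullness is known for $k=0$. If $r=1$ and $k\ne0$, there are no invariant morphisms.

Let $r=0$. By Lemma \ref{reduce}(3), the identity of $Y$ gives a morphism $B_I\to C_1$ of degree $0$ with non-zero image. By (A2) it acts as the natural transformation
\[
L\otimes\Hom(L,-)\to L\otimes\Lambda_0^{\otimes2}\otimes\Hom(L,-)
\]
given by a non-zero invariant vector of $\Lambda_0^{\otimes2}$. The same holds with $I$ and $I'$ exchanged. Inserting these morphisms successively at the factors $B_I$ and $B_{I'}$ produces the invariant tensors of all crossingless matchings. These span $(\Lambda_0^{\otimes2k})^{SL_2}$, so $\Phi$ is full.

By fullness and semisimplicity, $\Phi$ kills $f\colon B_I\to C_k$ if and only if it kills $gf$ for all $g\colon C_k\to B_I$. By Lemma \ref{reduce}(1) this condition is independent of $\cM$. We obtain a $\cT$-linear equivalence $\Xi\colon\cA^Z\to\cE^Z$ that commutes with $\Phi$.

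\emph{Step 2: forgetting equivariance.} The object $\Xi(W\otimes L)$ is a summand of a sum of objects $\Phi(C_k)$. So it has the form $\phi(W)\otimes L$, for an autoequivalence $\phi$ of $\Rep\bar Z$. Now $W\otimes\Phi(B)$ is the cokernel defining $\Phi(B)$, with $L$ replaced by $W\otimes L$. By fullness we obtain isomorphisms of $\cT$-linear functors
\[
\Xi(W\otimes-)\cong\phi(W)\otimes\Xi(-),
\]
natural in $W$. Evaluating them at $W'\otimes L$ gives a tensor structure on $\phi$. A $\cT$-linear transformation is determined by its value at $L$. Hence this structure is associative, and $\Xi$ is linear over $\phi$.

We claim that $\phi$ is induced by an automorphism of $\bar Z$. For $\Gm$ this holds because $H^2(\mathbb Z,\kk^\times)=0$. For $PGL_2$, the fusion rules show that $\phi$ fixes the adjoint representation $\mathfrak a$. The flip on $\mathfrak a\otimes\mathfrak a$ is $-1$ on the summand $\mathfrak a$ and $+1$ on the others, so $\phi$ preserves it. Thus $\phi$ is symmetric, and Tannaka duality proves the claim.

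In particular $\phi(\cO(\bar Z))\cong\cO(\bar Z)$ as algebras. We have
\[
\Hom_\cM(M,N)=\Hom_{\cM^Z}(M,\cO(\bar Z)\otimes N),
\]
and composition is induced by the product of $\cO(\bar Z)$. This gives the equivalence.

\emph{Step 3: $r=0$ in odd characteristic.} Let $\mathbb O$ be the ring of Witt vectors of $\kk$, and $\mathbb K$ an algebraic closure of its fraction field. The slice lifts to $\mathbb O$, since the centralizer of $e$ has the same dimension over $\kk$ and $\mathbb K$. The braid group action is defined over $\mathbb O$ by \cite{BR}.

Propositions \ref{Aadm}, \ref{hecke}, \ref{Eadm} and Lemma \ref{reduce} hold over $\mathbb O$ with the same proofs. These use smoothness over the base, division by $2$, and the Krull--Schmidt property. The identity $\kappa=1$ can be checked over $\mathbb K$, and surjectivity of $R\to\End(L)$ over $\kk$. By Lemma \ref{reduce}(2) the morphism modules are free, so they commute with base change. Thus $\cA_{\mathbb O}$ and $\cE_{\mathbb O}$ are lattices in $\cA_{\mathbb K}$ and $\cE_{\mathbb K}$.

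By Step 2 there is an equivalence over $\mathbb K$ that commutes with $\Phi$. Choose $\mathbb O$-bases of $\Lambda_0$ on both sides. The equivalence induces an automorphism of $\End^0(\Phi(Y))=M_2(\mathbb K)$, which is inner. After composing with the action of an element of $\bar Z(\mathbb K)=PGL_2(\mathbb K)$, we may assume that it is the identity. By Lemma \ref{reduce}(4), the equivalence then maps $\cA_{\mathbb O}$ onto $\cE_{\mathbb O}$. Reduce it modulo $p$.
\end{proof}

\section{The exotic $t$-structure on $\cD$}\label{s-exotic}

Let $L_a$ be the image of the cup diagram $a$ under Theorem \ref{compare}. Then $\Theta_sL_a$ is given by the diagram $u_sa$, and the Ext algebra of $\bigoplus L_a$ is $A_{n,d}$. It remains to identify the $L_a$ with the irreducible exotic sheaves and to prove Theorem \ref{main}(3).

\subsection{Irreducible objects}
\begin{proposition}\label{heart}
The $L_a$ are the irreducible objects in the heart $\cH$ of a bounded $t$-structure on $\cD$. For this $t$-structure each $T_s$ is right exact, each $T_s^{-1}$ is left exact, and $\Omega$ acts by exact functors.
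\end{proposition}
\begin{proof}
The diagram $\bar ab$ has at most $d$ trivial circles, with equality only if $a=b$. So $\Ext^{<0}(L_a,L_b)=0$, and $\Hom(L_a,L_b)$ is $\kk$ if $a=b$ and zero otherwise. By \cite[1.3.13--14]{BBD}, the $L_a$ are the irreducible objects of a bounded $t$-structure on the triangulated category $\cD'$ that they generate. This category is thick \cite{LC}. By Lemma \ref{TL}(1), \eqref{nondescent} and \eqref{twist},
\begin{equation}\label{dichotomy}
T_s^{\pm1}L_a\cong L_a[\pm1]\ \text{ if $s$ is a descent of $a$},\qquad T_s^{\pm1}L_a\in\cH\ \text{ otherwise}.
\end{equation}

So $\cD'$ is stable under all $T_s^{\pm1}$, and hence under the powers of the ample bundle $\cO(2\rho)$. It is therefore a tensor ideal. By \cite[Theorem 3.15]{Th} it consists of all objects supported on a non-empty closed subset of $\cB_e$. Applying $\Theta_s$ to skyscraper sheaves shows that this subset contains every line of simple type in $\cB_e$ that meets it. A minimal gallery between two points of $\cB_e$ consists of such lines. Hence $\cD'=\cD$.

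Let $\omega\in\Omega$. The functor $\Theta_{\omega I}$ is non-zero, and its values are sums of shifts of $\omega L$. Applying it to a suitable $L_a$ shows that $\omega L\cong L_b[\nu]$ for some $b$ and $\nu$. By Proposition \ref{Aadm}, each $L_a$ is reached from $L$ by steps of the form \eqref{nondescent}, which introduce no shift. So $\omega\cH=\cH[\nu]$. As $\omega$ has finite order, $\nu=0$.
\end{proof}

\begin{lemma}\label{sections}
There is a diagram $a_0$ such that $R\Gamma(L_{a_0})=\kk$ and $R\Gamma(L_a)=0$ for $a\neq a_0$.
\end{lemma}
\begin{proof}
If a finite node is a descent of $a$, then $R\Gamma(L_a)=0$. Otherwise every innermost cup is marked, so all cups are marked and unnested. If some cup carries $\circ$, then so does the cup $(n-1,n)$, which must carry $\bullet$ as well. So all cups carry $\bullet$, only the last can carry $\circ$, and parity decides whether it does. This determines the diagram $a_0$. It now suffices to find some $a$ with $R\Gamma(L_a)=\kk$.

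Suppose that $s\sim t$ are finite nodes, $t$ is a descent of $M$, $\langle\lambda,\alpha_t^\vee\rangle=1$ and $\langle\lambda,\alpha_s^\vee\rangle=-1$. Then $\langle s\lambda,\alpha_t^\vee\rangle=0$, so $R\Gamma(\theta_{s\lambda}M)=0$. By \eqref{bern} and \eqref{twist},
\[
R\Gamma(\theta_\lambda M)\cong R\Gamma(\theta_{s\lambda}T_s^{-1}M)\cong R\Gamma(\theta_{s\lambda}\Theta_sM).
\]

Start with $M=L$ and $\lambda=\frac12(1,-1,\dots,1,-1,1,\dots,1)$, with $d$ minus signs. Here $R\Gamma(\theta_\lambda L)=\kk$. Move the minus signs to the last coordinate, beginning with the rightmost. For the sign in place $2j<n$, use $s=2j,\dots,n-2$, and then $s=n-1$ or $s=n$ according as the last coordinate is positive or negative. At each step $t$ is the preceding node, starting with $2j-1$. This node is still a descent, because it commutes with the nodes used for the earlier signs.

Every step is a star move. We end with some $L_a$ and a minuscule dominant weight $\varpi=\frac12(1,\dots,1,\pm1)$ such that $R\Gamma(\theta_\varpi L_a)=\kk$. Writing $\theta_\varpi=T_w\omega$ gives $R\Gamma(\omega L_a)=\kk$, and $\omega L_a$ is irreducible by Proposition \ref{heart}.
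\end{proof}

\subsection{Comparison with the exotic $t$-structure}
We now allow either type, and use Lemma \ref{CD} to transport $\cH$ to type $C$. If one of $n-1,n$ is a descent of $a$, the other kills $L_a$. So \eqref{dichotomy} holds for $T^C_{n-1}=T_{n-1}T_n$, with $\Theta_{n-1}\oplus\Theta_n$ in the triangles \eqref{twist}.

We use the reflection functors of \cite[\S2]{BM}. Let $i\colon U\to\tilde S=S\times_\fg\tilde\fg$ be the inclusion into the Grothendieck resolution of the slice. The braid group acts on $\tilde S$, compatibly with $i_*$ \cite{BR}. For finite $s$ put $\cR_s=\pi_s^*\pi_{s*}$, where $\pi_s$ is the map to the partial Grothendieck resolution. Put $\cR_0=\tau\cR_1\tau^{-1}$. These functors are self-adjoint, since the canonical bundles are trivial. By \cite[\S5.3]{Ri} there are triangles
\begin{equation}\label{reflection}
\id\to\cR_s\to T_s,\qquad T_s^{-1}\to\cR_s\to\id .
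\end{equation}

\begin{proposition}\label{projective}
There is $P\in D^b\Coh(U)$ such that $\RHom(P,L_a)$ is non-zero and concentrated in degree $0$ for every $a$. The $t$-structure with heart $\cH$ is given by \eqref{exotic}.
\end{proposition}
\begin{proof}
If $s$ is a descent of $a$, then $\cR_si_*L_a=0$, because $\cO(-1)$ on $\mathbb P^1$ has no cohomology. Otherwise $\cR_si_*L_a$ is an iterated extension of two copies of $i_*L_a$ and of $i_*\Theta_sL_a$. By Lemma \ref{sections}, each complex
\[
R\Gamma(\cR_{s_1}\cdots\cR_{s_k}i_*L_a)=\RHom(i^*\cR_{s_k}\cdots\cR_{s_1}\cO,L_a)
\]
is therefore concentrated in degree $0$. It is non-zero for some word, since by Proposition \ref{Aadm} we can pass from $a$ to $a_0$ by steps of the form \eqref{nondescent}. Let $P$ be the sum of the objects $i^*\cR_{s_k}\cdots\cR_{s_1}\cO$ over finitely many words that suffice for all $a$.

By Proposition \ref{heart} and Lemma \ref{sections}, the two halves of our $t$-structure are contained in the subcategories \eqref{exotic}. Conversely, suppose that $M$ satisfies the first condition in \eqref{exotic}. By \eqref{reflection}, $\RHom(P,M)$ is an iterated extension of complexes $R\Gamma(bM)$ with $b\in\mathbb B^+$, so it lies in $D^{\le0}$. Since $\RHom(P,-)$ is exact and kills no non-zero object of $\cH$, the object $M$ has no $\cH$-cohomology in positive degrees. The second condition is treated with the second triangle.
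\end{proof}

This proves parts (1) and (2) of Theorem \ref{main}.

\subsection{The Ext algebra: formality and Koszulity}
By Lemma \ref{CD} it suffices to prove part (3) in type $D$.

\begin{proposition}\label{formal}
The derived endomorphism algebra of $\bigoplus L_a$ is formal. Hence $\cD$ is the category of perfect dg modules over $A$, with zero differential.
\end{proposition}
\begin{proof}
Use the contracting $\Gm$-action and the functors $\Theta_s^0$. The map $\ev_s$ is invariant. The equation of $X_s$ is linear on $\fg$, so $\co_s$ has weight $2$, for a suitable choice of sign. By \eqref{unique} these maps determine the other generators. So every morphism coming from $\cT$ has weight equal to its degree.

Consider the additional generators in Lemma \ref{reduce}(4). If $r=0$, then $\Gm$ commutes with $Z$ and so acts by a scalar on $\Lambda_0$. Thus $\End(\Lambda_0)$ has weight $0$. If $r=1$, we subtract from the $\Gm$-weight a multiple of the $Z$-weight, so that the isomorphism $L\to\Phi(C_1)$ also has weight equal to its degree.

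Choose finitely many objects $\Phi(B)$ that contain every $L_a$, up to shift, as a summand. The derived endomorphism algebra of their sum has an additional grading, in which $H^j$ has weight $j$. Truncating the part of weight $j$ in degrees at most $j$ gives a dg subalgebra, quasi-isomorphic both to the whole algebra and to its cohomology. Passing to the summands $L_a$ proves the assertion.
\end{proof}

\begin{proposition}\label{koszul}
The algebra $A$ is Koszul.
\end{proposition}
\begin{proof}
Let $P$ be as in Proposition \ref{projective}, and regard $C=\RHom(P,P)$ as a coherent complex on $S$. Let $\mathcal K$ be the Koszul resolution of the point $e\in S$. Then $P\otimes\mathcal K\in\cD$, and
\[
\RHom(P\otimes\mathcal K,L_a)=\RHom(P,L_a)\otimes\mathcal K^\vee\in D^{\ge0}.
\]
So $P\otimes\mathcal K\in\cD^{\le0}$, and hence $C\otimes\mathcal K\in D^{\le0}$. By Nakayama's lemma, $C\in D^{\le0}$ near $e$.

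The complex $C$ is supported in codimension $c=\dim S-2d$. As the canonical bundle of $U$ is trivial, Grothendieck duality gives $C\cong R\mathcal Hom_S(C,\cO_S)[c]$. The right side lies in $D^{\ge0}$ near $e$. So $C$ is concentrated in degree $0$ there.

By Proposition \ref{formal}, the quasi-coherent complexes supported on $\cB_e$ form the derived category of dg $A$-modules. The local cohomology of $P$ along $\cB_e$ corresponds to the module $N=\RHom(\bigoplus L_a,P)$. By Serre duality, its cohomology lies in degree $2d$ and contains every simple module. As $A$ is non-negatively graded with semisimple $A_0$, all higher operations on this cohomology vanish for degree reasons. So $N$ is a shift of a semisimple module containing every simple.

The derived endomorphism algebra of $N$ is the completion of $C$ at $e$, which lies in degree $0$. Therefore $\Ext_A^j(A_0,A_0)$ is concentrated in internal degree $j$, which is the Koszul property.
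\end{proof}

By Koszul duality \cite{BGS}, the simple nilpotent $A^!$-modules have a formal derived endomorphism algebra with cohomology $A$. So the bounded derived category of finite-dimensional nilpotent $A^!$-modules is also the category of perfect dg $A$-modules. The resulting equivalence with $\cD$ matches the irreducible objects of the two hearts. This completes the proof of Theorem \ref{main}.

\section{Further directions}

The restriction to two blocks enters through Lemma \ref{geo}(1), which makes the six-valent vertices vanish. The same vanishing holds for a few other nilpotents in simply-laced types, such as that of type $(2n-3,1,1,1)$, and the method of Section \ref{s-functors} should apply to them. The odd orthogonal algebras have no two-block nilpotents. Their closest analogues, with a third block of size one, would need relations for double bonds, and we do not treat them. Characteristic $2$ is also left open: both the slices and our division by $2$ would have to be replaced.

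\end{document}
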